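\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\alg}[1]{\mathcal{A}(#1)}
\newcommand{\ideal}[1]{\mathcal{I}_{#1}}
\newcommand{\vN}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\teop}{\hfill$\square$}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of the determinant formula\\ for charge transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avron, Bachmann, Graf and Klich proved that the counting statistics of
infinitely many independent fermions is generated by a regularized
Levitov-Lesovik determinant. We give a short, self-contained proof of their
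theorem. It rests on the observation that, under their hypotheses, the
one-particle density matrix has a basis of eigenvectors on the lead whose
charge is measured. Truncating this basis yields both the charge operator and
the determinant, by the same argument for pure and for mixed states. No
implementability or duality theorems are assumed, and the hypotheses can be
weakened.
\end{abstract}

\section{Introduction}

A lead in a transport experiment holds a vast number of electrons, of which
few take part in the transport. One therefore expects to be able to count the
electrons in finitely many modes only, and then to let the number of modes
grow. How easily this is carried out depends on the modes that are chosen.

The statistics of the charge carried by independent fermions is described by a
determinant due to Levitov and Lesovik \cite{LL}. For an infinite system it has
to be regularized. Avron, Bachmann, Graf and Klich \cite{ABGK} showed that a
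particular regularization is exactly the generating function defined by the
many-body theory. Their proof draws on a good deal of the representation theory
of the anticommutation relations. At positive temperature it also requires a
long sequence of estimates, because the modes used there are not eigenvectors
of the density matrix.

We point out that the modes can always be taken to be eigenvectors. The
hypothesis that makes the charge of the lead an observable also forces the
density matrix to have pure point spectrum on that lead. The charge is then a
convergent sum of uncorrelated occupation numbers, and for each partial sum the
regularization is an exact identity. What remains is one limit in trace norm,
which can be read off from a single formula.

Section~\ref{det} recalls the determinant and compares the two proofs. The
theorem is stated in Section~\ref{Results} and proved in Section~\ref{Proofs}.
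Section~\ref{exa} contains an example that requires the weakened hypotheses.

\section{The regularized determinant}\label{det}

Let $\hilb$ be the one-particle Hilbert space. The data are an orthogonal
projection $Q$ (the lead), a unitary $U$ (the evolution), and an operator
$0\le N\le 1$ commuting with $Q$ (the density matrix). We write $N'=1-N$ and
$A_U=U^*AU$. If $\dim\hilb<\infty$, the charge gained by the lead has the
generating function $\det D(\lambda)$, where
\begin{equation*}
D(\lambda)=N'+\ep{\iu\lambda Q_U}\ep{-\iu\lambda Q}N\,,\qquad
(\lambda\in\mathbb{R})\,;
\end{equation*}
see \cite{LL,Klich}. In infinite dimensions $D(\lambda)-1$ need not even be
compact. The substitute proposed in \cite{ABGK} is
\begin{align}
\widetilde D(\lambda)
&=\ep{-\iu\lambda N_UQ_U}D(\lambda)\,\ep{\iu\lambda NQ}\label{reg}\\
&=\ep{-\iu\lambda N_UQ_U}N'\ep{\iu\lambda NQ}
+\ep{\iu\lambda N'_UQ_U}N\ep{-\iu\lambda N'Q}\,.\label{Dt}
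\end{align}
The two terms in (\ref{Dt}) are exchanged by $(N,\lambda)\mapsto(N',-\lambda)$.
If $Q$ has finite rank, the outer factors in (\ref{reg}) have the determinants
$\ep{\mp\iu\lambda\,\tr NQ}$, so that
$\det\widetilde D(\lambda)=\det D(\lambda)$.

We now describe the relation to earlier work. A similar regularization at zero
temperature appears in \cite{MA}. The only proof of Theorem~\ref{thm1} known to
us is the original one \cite{ABGK}, to which the review \cite{BG} also refers.
It invokes the Shale-Stinespring criterion \cite{ShSt}, a version of it for
groups and a continuity theorem for implementers \cite{Araki}, twisted duality,
and the factor property of quasi-free states \cite{PS}. It approximates $Q$ by
finite rank projections. For pure states these commute with $N$. For mixed
states they are constructed by contour integrals in a doubled space and commute
with $N$ only asymptotically, which leads to a correcting determinant and five
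further limits in trace norm.

We keep from \cite{ABGK} the plan of approximating $Q$, the use of a
purification to implement $U$, and in essence the deduction of
Corollary~\ref{cor}. Our contribution is the commuting approximation for mixed
states, together with the identity (\ref{key}), which gives the existence and
the convergence of the determinants at once. The theorem for groups, the
continuity theorem and twisted duality are then not needed.

The other ingredients are known results, which we prove in the form required.
Lemma~\ref{finite} is the finite dimensional formula of \cite{LL,Klich}.
Lemma~\ref{pure} contains the sufficiency half of \cite{ShSt}. Its proof uses
the classical idea that a finite particle number implies the presence of a
vacuum \cite{GW,DDR}. The doubling in Lemma~\ref{mixed} and the factor property
go back to \cite{AW,PS}. The existence of the charge operator is a special case
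of a result of Lundberg \cite{Lundberg}, and its description by independent
occupation numbers is familiar from determinantal processes \cite{HKPV}.

\section{Results}\label{Results}

From now on $\hilb$ is separable, with inner product linear in the second
argument. The trace class and the Hilbert-Schmidt class are $\ideal{1}$ and
$\ideal{2}$. The CAR algebra $\alg{\hilb}$ is the unital C*-algebra generated
by elements $a(f)$, antilinear in $f\in\hilb$, with
\begin{equation*}
\{a(f),a^*(g)\}=(f,g)\,,\qquad\{a(f),a(g)\}=0\,.
\end{equation*}
We write $a^\#$ for $a$ or $a^*$, and recall that $\|a^\#(f)\|=\|f\|$. A
unitary $V$ on $\hilb$ induces the automorphism $\alpha_V:a(f)\mapsto a(Vf)$.
The quasi-free state with density $N$ is given by
\begin{equation}\label{state}
\omega_N\bigl(a^*(f_n)\cdots a^*(f_1)a(g_1)\cdots a(g_m)\bigr)
=\delta_{nm}\det(g_i,Nf_j)\,.
\end{equation}
It is invariant under $\alpha_V$ if $[V,N]=0$. Let $(\hilb_N,\pi_N,\Omega_N)$
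be its cyclic representation and $\vN=\pi_N(\alg{\hilb})''$ the strong closure
of $\pi_N(\alg{\hilb})$. A unitary $\widehat V$ on $\hilb_N$ \emph{implements}
$V$ if
\begin{equation*}
\widehat V\pi_N(a^\#(f))\widehat V^*=\pi_N(a^\#(Vf))\,,\qquad(f\in\hilb)\,.
\end{equation*}
In that case $\widehat V^*\vN\widehat V=\vN$. The notation $0<N<1$ means that
$N$ and $N'$ have trivial kernels.

The following is Theorem~1 of \cite{ABGK}.

\begin{thm}\label{thm1}
Let $[Q,N]=0$ and
\begin{equation}\label{hypU}
\sqrt N-U\sqrt NU^*\in\ideal{1}\,,\qquad
\sqrt{N'}-U\sqrt{N'}U^*\in\ideal{1}\,.
\end{equation}
Suppose that either {\rm(pure state)} $N=N^2$, or {\rm(mixed state)} $0<N<1$
and
\begin{equation}\label{hypQ}
Q\sqrt{NN'}\in\ideal{1}\,.
\end{equation}
Then:
\begin{enumerate}
\item $\widetilde D(\lambda)-1\in\ideal{1}$.
\item There are a unitary $\widehat U$ and a selfadjoint $\widehat Q$ on
$\hilb_N$ such that $\widehat U$ implements $U$ and
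$\ep{\iu\lambda\widehat Q}$ implements $\ep{\iu\lambda Q}$ for all $\lambda$.
\item $\widehat Q$ can be chosen so that $\ep{\iu\lambda\widehat Q}$, and every
bounded function of $\widehat Q$, belongs to $\vN$.
\item Properties (ii, iii) determine $\widehat U$ up to a left factor from
$\vN'$, and $\widehat Q$ up to an additive constant. The operator
$\widehat U^*\ep{\iu\lambda\widehat Q}\widehat U\ep{-\iu\lambda\widehat Q}$
does not depend on these choices.
\item For all $\lambda$,
\begin{equation}\label{Main}
(\Omega_N,\widehat U^*\ep{\iu\lambda\widehat Q}\widehat U
\ep{-\iu\lambda\widehat Q}\Omega_N)=\det\widetilde D(\lambda)\,.
\end{equation}
\end{enumerate}
\end{thm}

\noindent{\bf Remarks.}
1) Eq.~(\ref{hypU}) says that the commutators of $U$ with $\sqrt N$ and
$\sqrt{N'}$ are trace class. By the Leibniz rule, the hypotheses imply in both
cases
\begin{equation}\label{used}
[U,N]\in\ideal{1}\,,\qquad QNN'\in\ideal{1}\,,\qquad
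[U,\sqrt{NN'}]\in\ideal{2}\,.
\end{equation}
The proof uses (\ref{hypU}, \ref{hypQ}) only through (\ref{used}).

2) For bounded $A,B\ge0$ one has $\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$
(\cite{PS}, Lemma~4.1). Applied to the pairs $N,N_U$ and $N',N'_U$, this shows
that the third condition in (\ref{used}) follows from the first. The theorem
therefore remains true with all square roots deleted from
(\ref{hypU}, \ref{hypQ}). The second condition in (\ref{used}) says that the
charge of the lead has finite variance, see (\ref{var}).

\medskip
The probabilistic meaning of (\ref{Main}) is given by Corollary~2 of
\cite{ABGK}, which we include for completeness.

\begin{cor}\label{cor}
After adding a constant, $\widehat Q=\sum_{n\in\mathbb Z}nP_n$ with spectral
projections $P_n$. The generating function for two successive measurements of
the charge,
\begin{equation*}
\chi_N(\lambda)=\sum_{n,m\in\mathbb Z}\|P_m\widehat UP_n\Omega_N\|^2\,
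\ep{\iu\lambda(m-n)}\,,
\end{equation*}
equals (\ref{Main}). Thus $\det\widetilde D(\lambda)$ is the characteristic
function of a probability distribution on $\mathbb Z$, and
$\chi_N(\lambda)=\chi_{N'}(-\lambda)$.
\end{cor}

\section{Proofs}\label{Proofs}

We first deduce the corollary and prove part (i), in a form that also provides
the limit needed later. Three lemmas on quasi-free states follow. We then
construct $\widehat Q$ from an eigenbasis of $N$ on $\Ran Q$, and the same basis
gives part (v).

Besides textbook Hilbert space theory we use two facts about trace class
operators $T$, see \cite{Simon}. First, $\det(1+T)$ is multiplicative and
continuous in trace norm, and it can be computed on any finite dimensional
subspace containing $\Ran T$. Second,
\begin{equation}\label{conv}
A_n\to A\,,\ B_n\to B\ \text{ strongly}\quad\Longrightarrow\quad
\|A_nTB_n^*-ATB^*\|_1\to0\,.
\end{equation}
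This is clear for $T$ of rank one, and follows in general by density and
uniform boundedness.

\subsection{Proof of Corollary \ref{cor}}

Since $\ep{2\pi\iu Q}=1$, parts (ii, iii) give
$\ep{2\pi\iu\widehat Q}\in\vN\cap\vN'$. By Lemmas~\ref{pure} and \ref{mixed}
below this is a scalar, which proves the first claim. For $X\in\vN$ the
expectation $(\Omega_N,\ep{\iu s\widehat Q}X\ep{-\iu s\widehat Q}\Omega_N)$ is
independent of $s$: this holds on $\pi_N(\alg{\hilb})$ because $[Q,N]=0$, and
extends to the strong closure. Averaging over $s\in[0,2\pi]$ gives
\begin{equation*}
(\Omega_N,X\Omega_N)=\sum_n(P_n\Omega_N,XP_n\Omega_N)\,.
\end{equation*}
For $X=\widehat U^*\ep{\iu\lambda\widehat Q}\widehat U
\ep{-\iu\lambda\widehat Q}\in\vN$ the right side is $\chi_N(\lambda)$. The
symmetry is that of (\ref{Dt}).\teop

\subsection{Part (i)}

Fix $\lambda$. For an orthogonal projection $F\le Q$ commuting with $N$, let
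$D_F$ and $\widetilde D_F$ denote $D(\lambda)$ and $\widetilde D(\lambda)$ with
$F$ in place of $Q$. Part (i) is the case $F=Q$ of the next lemma.

\begin{lma}\label{trace}
We have $\widetilde D_F-1\in\ideal{1}$. If a sequence $F_n$ of such projections
converges strongly to $Q$, then
$\|\widetilde D_{F_n}-\widetilde D(\lambda)\|_1\to0$.
\end{lma}

\paragraph{Proof.}
Let $X=Q(\ep{-\iu\lambda N}-1)$ and $R_F=\ep{-\iu\lambda NF}=1+FX$. Since $X$
is $QN$ times a bounded function of $N$, eq.~(\ref{used}) gives
\begin{equation*}
XN'\in\ideal{1}\,,\qquad XUN'=XN'U-X[U,N]\in\ideal{1}\,.
\end{equation*}
The first term of $\widetilde D_F$ in (\ref{Dt}) is $U^*R_FUN'R_F^*$.
Subtracting $N'=R_FN'R_F^*$ from it, we get
\begin{equation}\label{key}
U^*R_FUN'R_F^*-N'=U^*F\,(XUN')\,R_F^*-F\,(XN')\,R_F^*\,.
\end{equation}
The operators in parentheses are trace class and independent of $F$. Hence
(\ref{key}) is trace class, and by (\ref{conv}) it converges in trace norm as
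$F=F_n\to Q$. Replacing $(N,\lambda)$ by $(N',-\lambda)$ gives the same for the
second term of $\widetilde D_F$ minus $N$. Now add the two and use
$N'+N=1$.\teop

\subsection{Preliminaries}

For a finite dimensional subspace $L\subset\hilb$, the subalgebra $\alg{L}$ is
the algebra of all operators on the Fock space $\bigwedge L$. The usual second
quantizations $\Gamma(W)=\bigoplus_k\wedge^kW$ and $\dd\Gamma(W)$ of an
operator $W$ on $L$ are thus elements of $\alg{\hilb}$. They satisfy
$\Gamma(W_1)\Gamma(W_2)=\Gamma(W_1W_2)$ and
$\ep{\iu\lambda\dd\Gamma(W)}=\Gamma(\ep{\iu\lambda W})$.

\begin{lma}\label{finite}
Extend $W$ by the identity on $L^\perp$. Then
$\omega_N(\Gamma(W))=\det(N'+WN)$.
\end{lma}

\paragraph{Proof.}
Choose an orthonormal basis $(u_k)$ of $L$ with
$(u_k,Nu_l)=\mu_k\delta_{kl}$. For a set $S$ of indices let
$u_S=\bigwedge_{k\in S}u_k$ and $a_S=\prod_{k\in S}a(u_k)$, in increasing
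order, and let $p_S=\prod_{k\in S}\mu_k\prod_{k\notin S}(1-\mu_k)$. Then
\begin{equation*}
\omega_N(A)=\sum_Sp_S\,(u_S,Au_S)\,,\qquad(A\in\alg{L})\,,
\end{equation*}
because the monomials $a_T^*a_{T'}$ span $\alg{L}$ and both sides give them the
value $\delta_{TT'}\prod_{k\in T}\mu_k$. Therefore
$\omega_N(\Gamma(W))=\sum_Sp_S\det(u_k,Wu_l)_{k,l\in S}$. On the other hand
$(W-1)N$ has its range in $L$, and $N'+WN=1+(W-1)N$ maps $u_k$ to
$(1-\mu_k)u_k+\mu_kWu_k$. Expanding its determinant on $L$ multilinearly in
these columns gives the same sum.\teop

\begin{lma}\label{pure}
Let $P$ be an orthogonal projection on a separable Hilbert space $\mathcal K$.
Then $\pi_P$ is irreducible, and every unitary $V$ with $[P,V]\in\ideal{2}$ has
an implementer on $\hilb_P$.
\end{lma}

\paragraph{Proof.}
Take an orthonormal basis $(h_j)_{j\ge1}$ of eigenvectors of $P$. Set
$c_j=a(h_j)$ if $Ph_j=0$, and $c_j=a^*(h_j)$ if $Ph_j=h_j$. The $c_j$ obey the
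anticommutation relations and generate $\alg{\mathcal K}$. By (\ref{state}),
\begin{equation}\label{norms}
\|\pi_P(a(h))\Omega_P\|=\|Ph\|\,,\qquad
\|\pi_P(a^*(h))\Omega_P\|=\|(1-P)h\|\,,
\end{equation}
so that $\pi_P(c_j)\Omega_P=0$. A polynomial $A$ in the $c_j,c_j^*$ is, after
normal ordering, a constant plus monomials that begin with some $c_j^*$ or end
with some $c_j$. The constant is then $\omega_P(A)$. Hence, in any
representation $\rho$,
\begin{equation}\label{vac}
(\varphi,\rho(A)\psi)=\omega_P(A)\,(\varphi,\psi)
\qquad\text{if all $\rho(c_j)$ annihilate $\varphi$ and $\psi$}\,.
\end{equation}
This extends to all $A\in\alg{\mathcal K}$ by density. If $T$ commutes with
$\pi_P$, then (\ref{vac}) applies to $\rho=\pi_P$, $\varphi=T\Omega_P$,
$\psi=\Omega_P$. By cyclicity $T\Omega_P$ is a multiple of $\Omega_P$, and so
$T$ is a scalar. Thus $\pi_P$ is irreducible.

Now let $\rho=\pi_P\circ\alpha_V$ and $d_j=\rho(c_j)$. The $E_j=d_j^*d_j$ are
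commuting projections, and (\ref{norms}) gives
$(\Omega_P,E_j\Omega_P)=\|[P,V]h_j\|^2$. These numbers are summable, so there
is an $m$ for which the projection $\Pi=\prod_{j>m}(1-E_j)$ satisfies
\begin{equation*}
(\Omega_P,\Pi\,\Omega_P)\ge1-\sum_{j>m}(\Omega_P,E_j\Omega_P)>0\,.
\end{equation*}
The vector $\psi=\Pi\,\Omega_P\neq0$ is annihilated by all $d_j$ with $j>m$.
For $j=m,\ldots,1$ in turn, replace $\psi$ by $d_j\psi$ unless $d_j\psi=0$.
Since the $d_j$ anticommute and $d_j^2=0$, we end with a nonzero vector
annihilated by all of them, which we normalize. By (\ref{vac}) the map
$\pi_P(A)\Omega_P\mapsto\rho(A)\psi$ extends to an isometry intertwining
$\pi_P$ with $\rho$. It is onto by irreducibility, and hence implements
$V$.\teop

\begin{lma}\label{mixed}
Let $0<N<1$. Then every unitary $V$ with $[V,N],\,[V,\sqrt{NN'}]\in\ideal{2}$
has an implementer on $\hilb_N$, and $\vN\cap\vN'=\mathbb C\cdot1$.
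\end{lma}

\paragraph{Proof.}
On $\mathcal K=\hilb\oplus\hilb$ consider the projection
\begin{equation*}
P=\begin{pmatrix}N&\sqrt{NN'}\\ \sqrt{NN'}&N'\end{pmatrix},
\end{equation*}
and put $a_1(f)=\pi_P(a(f\oplus0))$, $a_2(f)=\pi_P(a(0\oplus f))$. Since $P$
annihilates $\sqrt{N'}g\oplus(-\sqrt Ng)$ and fixes
$\sqrt Ng\oplus\sqrt{N'}g$, eq.~(\ref{norms}) gives
\begin{equation*}
a_2(\sqrt Ng)\Omega_P=a_1(\sqrt{N'}g)\Omega_P\,,\qquad
a_2^*(\sqrt{N'}g)\Omega_P=-a_1^*(\sqrt Ng)\Omega_P\,.
\end{equation*}
Let $\mathcal L$ be the closed subspace generated from $\Omega_P$ by the
$a_1^\#(f)$. As $\sqrt N$ and $\sqrt{N'}$ have dense ranges, $\mathcal L$
contains all vectors $a_2^\#(f)\Omega_P$. The $a_2^\#$ anticommute with the
$a_1^\#$, so they leave $\mathcal L$ invariant, and $\mathcal L=\hilb_P$. The
upper left entry of $P$ being $N$, we may therefore identify
\begin{equation*}
\hilb_N=\hilb_P\,,\qquad\Omega_N=\Omega_P\,,\qquad\pi_N(a(f))=a_1(f)\,.
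\end{equation*}
The first claim now follows from Lemma~\ref{pure} applied to $V\oplus V$.

For the second, note that $\omega_N$ is invariant under the automorphism
$a(f)\mapsto a(\iu f)$. The latter is thus implemented by a unitary fixing
$\Omega_N$, and extends to a strongly continuous automorphism $\gamma$ of $\vN$
with $\gamma^4=\mathrm{id}$. The center $\vN\cap\vN'$ is therefore spanned by
elements $Z$ with $\gamma(Z)=\pm Z$ or $\gamma(Z)=\pm\iu Z$.

A central $Z$ with $\gamma^2(Z)=Z$ is a scalar. Indeed, it is a strong limit of
polynomials $p$ in the $a_1^\#$, hence also of their even parts
$(p+\gamma^2(p))/2$. So it commutes with the $a_2^\#$ as well as with the
$a_1^\#$, and $\pi_P$ is irreducible. If instead $\gamma(Z)=\pm\iu Z$, then
$\gamma(Z^2)=-Z^2$. By the previous case $Z^2$ is a scalar, which must be $0$.
Since central elements are normal, $Z=0$.\teop

\subsection{Parts (ii-iv)}

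{\bf The evolution.} By (\ref{used}), the existence of $\widehat U$ follows from
Lemma~\ref{pure} in the pure case and from Lemma~\ref{mixed} in the mixed one.
The lemmas also give $\vN\cap\vN'=\mathbb C\cdot1$. From here on the two cases
need not be distinguished.

\medskip\noindent
{\bf The charge.} By (\ref{used}) the selfadjoint operator $NN'$ is compact on
$\Ran Q$, so $\Ran Q$ is the orthogonal sum of its eigenspaces. Each of them is
invariant under $N$, and there $N$ satisfies a quadratic equation $N-N^2=c$ and
is diagonalizable. Hence $\Ran Q$ has an orthonormal basis $(e_j)_{j\ge1}$ with
\begin{equation}\label{basis}
Ne_j=\nu_je_j\,,\qquad\sum_j\nu_j(1-\nu_j)=\tr(QNN')<\infty\,.
\end{equation}
Let $F_n$ be the projection onto the span of the $e_j$ with $j\le n$. (If the
basis is finite, the sequence is eventually constant.) Then $F_n\le Q$,
$[F_n,N]=0$, and $F_n\to Q$ strongly. Define
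\begin{equation*}
\widehat Q_n=\sum_{j\le n}\bigl(\pi_N(a^*(e_j)a(e_j))-\nu_j\bigr)\,.
\end{equation*}
We have $[\widehat Q_n,\pi_N(a^*(f))]=\pi_N(a^*(F_nf))$, so
$\ep{\iu\lambda\widehat Q_n}$ implements $\ep{\iu\lambda F_n}$. The terms of
the sum commute. By (\ref{state}) they have mean zero, are uncorrelated, and
have variances $\nu_j(1-\nu_j)$. Thus, for $m<n$,
\begin{equation}\label{var}
\|(\ep{\iu\lambda\widehat Q_n}-\ep{\iu\lambda\widehat Q_m})\Omega_N\|^2
\le\lambda^2\|(\widehat Q_n-\widehat Q_m)\Omega_N\|^2
=\lambda^2\sum_{m<j\le n}\nu_j(1-\nu_j)\,.
\end{equation}
For any polynomial $A$ in the $a^\#(f)$ it follows that
\begin{equation*}
\ep{\iu\lambda\widehat Q_n}\pi_N(A)\Omega_N
=\pi_N\bigl(\alpha_{\exp(\iu\lambda F_n)}(A)\bigr)\,
\ep{\iu\lambda\widehat Q_n}\Omega_N
\end{equation*}
converges as $n\to\infty$, uniformly for bounded $\lambda$. Here we used
$\ep{\iu\lambda F_n}=1+(\ep{\iu\lambda}-1)F_n$ and $\|a^\#(f)\|=\|f\|$. These
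vectors $\pi_N(A)\Omega_N$ are dense, so the unitary groups
$\ep{\iu\lambda\widehat Q_n}$ converge strongly, locally uniformly in
$\lambda$. The limit is a strongly continuous unitary group, and Stone's
theorem defines a selfadjoint $\widehat Q$ by
\begin{equation}\label{limit}
\ep{\iu\lambda\widehat Q}=
\mathop{\mathrm{s\mbox{-}lim}}_{n\to\infty}\ep{\iu\lambda\widehat Q_n}\,.
\end{equation}
As a strong limit, this group implements $\ep{\iu\lambda Q}$ and lies in $\vN$.
Every element of $\vN'$ commutes with it, hence with all bounded functions of
$\widehat Q$, which therefore lie in $\vN$ too. This proves (ii) and (iii).

\medskip\noindent
{\bf Uniqueness.} If $\widehat V_1$ and $\widehat V_2$ implement the same
unitary, then $\widehat V_1\widehat V_2^*\in\vN'$. This is the claim for
$\widehat U$. Two groups $\ep{\iu\lambda\widehat Q}$ satisfying (ii, iii) then
differ by a factor in $\vN\cap\vN'$. That factor is a scalar, continuous and
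multiplicative in $\lambda$, so it equals $\ep{\iu\lambda c}$ for some
$c\in\mathbb R$. This scalar cancels from
$\widehat U^*\ep{\iu\lambda\widehat Q}\widehat U\ep{-\iu\lambda\widehat Q}$. So
does a unitary left factor of $\widehat U$ from $\vN'$, because it commutes
with $\ep{\iu\lambda\widehat Q}\in\vN$.\teop

\subsection{Part (v)}

By (iv) we may use the operator $\widehat Q$ of (\ref{limit}). Let $F=F_n$, and
let $L$ be the span of the $e_j$ and $U^*e_j$ with $j\le n$. Then $F$ and $F_U$
are projections within $L$, and with $c=\sum_{j\le n}\nu_j$ we have
\begin{equation*}
\widehat Q_n=\pi_N(\dd\Gamma(F))-c\,,\qquad
\widehat U^*\widehat Q_n\widehat U=\pi_N(\dd\Gamma(F_U))-c\,.
\end{equation*}
The constants cancel, and Lemma~\ref{finite} gives
\begin{equation*}
(\Omega_N,\widehat U^*\ep{\iu\lambda\widehat Q_n}\widehat U
\ep{-\iu\lambda\widehat Q_n}\Omega_N)
=\omega_N\bigl(\Gamma(\ep{\iu\lambda F_U}\ep{-\iu\lambda F})\bigr)
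=\det D_{F}=\det\widetilde D_{F}\,.
\end{equation*}
The last step is the observation following (\ref{Dt}), which applies because
$F$ has finite rank and commutes with $N$. Let $n\to\infty$. The left side
tends to that of (\ref{Main}) by (\ref{limit}), and the right side tends to
$\det\widetilde D(\lambda)$ by Lemma~\ref{trace}.\teop

\section{An example}\label{exa}

We show that Remark~2 enlarges the scope of the theorem. Consider two leads
with levels $j=1,2,\ldots$, coupled level by level through a fixed unitary
$2\times2$ matrix $S$ with transmission probability $\tau=|S_{12}|^2>0$. On
$\hilb=\bigoplus_j\mathbb C^2$ let
\begin{equation*}
Q=\bigoplus_j\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
N=\bigoplus_j\begin{pmatrix}\nu_j&0\\0&\mu_j\end{pmatrix},\qquad
U=\bigoplus_jS\,,
\end{equation*}
where $\nu_j=1-(j+1)^{-2}$ and $\mu_j=1-(j+1)^{-3}$. Here $0<N<1$ and
$N'\in\ideal{1}$, so (\ref{used}) holds. Condition (\ref{hypQ}) fails, since
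$\sqrt{\nu_j(1-\nu_j)}\sim1/j$.

Each block of $\ep{\iu\lambda Q_U}\ep{-\iu\lambda Q}$ has determinant $1$ and
diagonal entries $1+\tau(\ep{\mp\iu\lambda}-1)$. Hence $D(\lambda)-1$ is not
compact unless $\lambda\in2\pi\mathbb Z$. The blocks of $D(\lambda)$ and
$\widetilde D(\lambda)$ nevertheless have equal determinants, and (\ref{Main})
gives the familiar product
\begin{equation*}
\chi_N(\lambda)=\prod_j\Bigl(1+\tau\mu_j(1-\nu_j)(\ep{\iu\lambda}-1)
+\tau\nu_j(1-\mu_j)(\ep{-\iu\lambda}-1)\Bigr)\,.
\end{equation*}

\end{document}
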